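\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fG}{\mathfrak G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ga}{\Gamma}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\title{Galois tropical covers in arbitrary residue characteristic}
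\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fG$ be a finite group and let $k$ be an algebraically closed field. We determine which harmonic $\fG$-covers of metric graphs are tropicalizations of algebraic $\fG$-covers over a non-Archimedean field with residue field $k$. The answer is given by the homology of a cosheaf on the target graph, and it requires no assumption on $\fG$ or on the characteristic of $k$. For unramified covers with prescribed genera, we remove the coprimality hypothesis from the realizability theorem of Len, Ulirsch, and Zakharov, and we extend that theorem to non-abelian groups when the genera are large.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A Galois cover of curves over a non-Archimedean field induces a harmonic Galois cover of their skeleta. The \emph{realizability problem} asks which harmonic covers arise in this way. Len, Ulirsch, and Zakharov \cite[Theorem 4.4]{LUZ} solved it for unramified covers of tropical curves under two hypotheses: the group is abelian, and its order is invertible in the residue field. Such a cover is realizable exactly when its stabilizers are generated by the entries of a class in an extended homology group.

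Both hypotheses reflect real difficulties. For a non-abelian group, finding a cover of a curve of given genus with given local monodromy is a problem of Hurwitz type. If the residue characteristic divides the order of the group, then an edge may have a non-cyclic stabilizer, and covers of annuli are no longer classified by their degree. In this article we show that a homological criterion holds nevertheless.

Throughout, $k$ is an algebraically closed field of characteristic $p\geq 0$. If $p=0$, then $p$-groups are trivial, all positive integers are prime to $p$, and $\Z[1/p]=\Z$.

\subsection*{Realizability of Galois covers of metric graphs}
Let $\phi\colon\Ga'\to\Ga$ be a harmonic $\fG$-cover. To a vertex or half-edge $x$ of $\Ga$ we attach the group
\[
\cM(x)=\fG_{x'}^{\ab}\otimes\Z[1/p],
\]
the largest abelian quotient of order prime to $p$ of the stabilizer of a preimage $x'$. These groups form a cosheaf $\cM$ on $\Ga$. A class in $H_1(\Ga,\cM)$ is a flow $\eta$ with values $\eta(h)\in\cM(h)$, balanced at each vertex $v$ in the group $\cM(v)$.

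\begin{maintheorem}\label{thmA}
Let $\fG$ be any finite group. A harmonic $\fG$-cover of metric graphs $\Ga'\to\Ga$ is realizable over $k$ if and only if the following two conditions hold.
\begin{enumerate}[(i)]
\item The stabilizer of each edge and leg of $\Ga'$ has a normal Sylow $p$-subgroup with cyclic quotient.
\item There is a class $\eta\in H_1(\Ga,\cM)$ such that $\eta(h)$ generates $\cM(h)$ for every half-edge $h$.
\end{enumerate}
\end{maintheorem}

The cover is realized exactly: no trees or legs are attached, and the edge lengths are the given ones. Only the genera of the points of the skeleton are left free. The main step is to realize a single edge with an arbitrary stabilizer as in (i), which we do in Section~\ref{sec:wild}.

\subsection*{Prescribing the genera}
We next return to the setting of \cite{LUZ}, in which the genera are part of the data and the cover is unramified. We call a tropical curve \emph{hyperbolic} if the Euler characteristics of its vertices have negative sum. Stable tropical curves are hyperbolic.

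Let $\fA=\fA_p\times\fA'$ be a finite abelian group, where $\fA_p$ is its Sylow $p$-subgroup. For a weighted graph $(G,g)$, put
\[
H_1^{\mathrm{ext},p}(G,\fA)=H_1(G,\fA')\oplus\bigoplus_{v\in V(G)}\Big((\fA')^{2g(v)}\oplus\fA_p^{\,g(v)}\Big).
\]
If $\fA_p=0$, this is the extended homology group of \cite{LUZ}. We write $D(x)\subseteq\fA$ for the stabilizer of a preimage of $x$.

\begin{maintheorem}\label{thmB}
An unramified harmonic $\fA$-cover of a hyperbolic tropical curve with model $G$ is realizable over $k$ if and only if there is a class $(\eta,\xi)\in H_1^{\mathrm{ext},p}(G,\fA)$ such that each $D(h)$ is generated by $\eta(h)$, and each $D(v)$ is generated by the entries of $\xi(v)$ and the $\eta(h)$ with $h\in T_vG$.
\end{maintheorem}

\begin{maintheorem}\label{thmC}
Let $\fG$ be any finite group. Suppose that an unramified harmonic $\fG$-cover of a hyperbolic tropical curve has a model in which
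$g(v)\geq 3|\fG_{v'}|\log_2|\fG_{v'}|$
whenever $v'$ lies over $v$. Then the cover is realizable over $k$ if and only if its dilation factors along edges and legs are prime to $p$ and conditions (i) and (ii) of Theorem~\ref{thmA} hold.
\end{maintheorem}

Both results rest on a rigidity statement, Proposition~\ref{prop:rigid}: an unramified Galois cover of a hyperbolic tropical curve has no wild realizations.

We do not solve the problem with prescribed genera for ramified covers, or for non-abelian groups and small genera. For $p>0$, the realizations that we construct have equal characteristic. Our necessary conditions apply in mixed characteristic as well.

\subsection*{Earlier and related works}
Tame covers of semistable curves and metrized complexes were lifted by Sa\"{\i}di \cite{Saidi} and by Amini, Baker, Brugall\'e, and Rabinoff \cite{ABBR1}; see also Helminck \cite{Helminck}. The problem with free genera was studied in \cite{ABBR2}, where it is solved in residue characteristic zero for morphisms without a group action. When $p\nmid|\fG|$, Theorem~\ref{thmA} follows readily from the tame theory, so its substance lies in the wild case.

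In that case, Cohen, Temkin, and Trushin \cite{CTT} introduced the different function, which we use in Section~\ref{sec:unram}. Brezner and Temkin \cite{BT}, following work of Henrio on $\Z/p\Z$-covers, proved a lifting theorem for covers whose wild points have local degree $p$. Their theorem prescribes finer data than ours. They identify gluing along annuli as the obstacle to treating higher degrees. We borrow from them the idea of gluing after a change of coordinate that puts a degree $p$ cover into normal form. The patching of Katz--Gabber covers in Section~\ref{sec:mono}, and the construction of $p$-group covers by successive Artin--Schreier twists, are standard techniques from the work on Abhyankar's conjecture; see \cite{Harbater}.

\section{Harmonic covers and their realizations}

We first fix our conventions and describe how to glue a realization from local pieces.

\subsection{Graphs and skeleta}
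We follow \cite[Section 1]{LUZ}. The half-edges of a graph $G$ are either paired into edges or are legs, and $T_vG$ is the set of half-edges rooted at $v$. A \emph{harmonic $\fG$-cover} $\phi\colon\Ga'\to\Ga$ is the quotient map for an isometric action of $\fG$ on a metric graph $\Ga'$, with dilation factor $|\fG_{x'}|$ at $x'$. We assume that $\Ga$ is connected, but $\Ga'$ need not be. We use models $G'\to G$ in which no edge is flipped.

A \emph{tropical curve} also carries a genus function supported on the vertices, and we put $\chi(v)=2-2g(v)-\val(v)$. The cover is \emph{unramified} if $\chi(v')=|\fG_{v'}|\chi(v)$ whenever $v'$ lies over $v$.

For skeleta of marked curves we refer to \cite{ABBR1}. The legs of a skeleton lead to the marked points, and the rest of the analytic curve is a disjoint union of open discs. We call these the \emph{residue discs}.

\begin{definition}
A \emph{realization} of $\phi$ over $k$ consists of the following data:
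\begin{enumerate}
\item a complete, algebraically closed, non-trivially valued field with residue field $k$;
\item a smooth projective marked curve $X'$ over this field, possibly disconnected, with a $\fG$-action that preserves the set of marked points and is free outside it;
\item an equivariant isometry of $\Ga'$ with a $\fG$-stable skeleton of $X'$.
\end{enumerate}
The curve $X'/\fG$ then has skeleton $\Ga$, and $X'\to X'/\fG$ induces $\phi$. For a cover of tropical curves, we also require that the genera of all points agree with the prescribed ones.
\end{definition}

All our constructions take place over the Hahn series field $K=k((\pi^{\R}))$. It is complete and algebraically closed, and it contains $k$.

\subsection{Tubes and gluing}
A \emph{local action} of a finite group $H$ is a faithful action on the $k$-algebra $k[[t]]$. Its \emph{character} $\theta\colon H\to k^\times$ is given by $\sigma(t)\equiv\theta(\sigma)t \bmod t^2$. The kernel $P$ of $\theta$ is a $p$-group, so $H=P\rtimes C$ with $C$ cyclic of order prime to $p$. If $P=1$, the action is linear in a suitable coordinate.

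\begin{definition}
An \emph{$H$-tube} is a smooth $K$-analytic curve $B$ with an action of $H$ and an open interval $I\subset B$ of finite length, its \emph{skeleton}, such that:
\begin{enumerate}
\item $B\setminus I$ is a disjoint union of open discs, and each end of $I$ has a neighborhood of the form $\{\varepsilon<|t|<1\}$, with $|t|\to1$ at the end;
\item $H$ acts freely on $B(K)$ and fixes $I$ pointwise.
\end{enumerate}
An end has \emph{type} $\rho$, for a local action $\rho$, if $t$ can be chosen so that $H$ acts on it by the power series of $\rho$.
\end{definition}

A tube may have finitely many points of positive genus on its skeleton. If $H$ is cyclic of order prime to $p$, then an annulus on which $H$ acts faithfully by rotations is a tube, and its ends have linear types with inverse characters.

\begin{proposition}\label{prop:glue}
Let $G'\to G$ be a model of $\phi$. Suppose that we are given, $\fG$-equivariantly:
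\begin{enumerate}
\item for each vertex $v'$, a smooth projective connected $k$-curve $Y_{v'}$ with a faithful $\fG_{v'}$-action, and an equivariant injection $T_{v'}G'\to Y_{v'}(k)$ outside whose image the action is free;
\item for each edge $e'$, a $\fG_{e'}$-tube of the same length as $e'$, whose end types are the local actions at the two corresponding points.
\end{enumerate}
Then $\phi$ has a realization $X'$ over $K$ in which $v'$ has residue curve $Y_{v'}$. All other points of positive genus lie on the tubes. The action at a marked point of $X'$ is the base change of the corresponding local action.
\end{proposition}

\begin{proof}
In $(Y_{v'}\otimes K)^{\mathrm{an}}$, the residue disc of a point is $\{|t|<1\}$, and the stabilizer acts on it through the local action. For each half-edge that belongs to an edge, remove a closed disc $\{|t|\leq\varepsilon\}$ with $\varepsilon$ close to $1$, and identify the remaining annulus with the end of the tube. We do this for orbit representatives and extend by $\fG$. The result is a smooth proper analytic curve with skeleton $\Ga'$. It is projective by \cite{FM}, and the action is algebraic by GAGA.
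\end{proof}

\section{Monodromy and cosheaf homology}\label{sec:mono}

In this section we show that the conditions of Theorem~\ref{thmA} are necessary, and we construct the curves $Y_{v'}$.

\subsection{From algebraic covers to homology classes}
The group $\cM(x)=\fG_{x'}^{\ab}\otimes\Z[1/p]$ is canonically independent of the preimage $x'$, since inner automorphisms act trivially on it. The two halves of an edge have the same group. Inclusions of stabilizers give maps $\cM(h)\to\cM(v)$ for $h\in T_vG$.

\begin{definition}
The group $H_1(\Ga,\cM)$ consists of the families $\eta(h)\in\cM(h)$ such that $\eta(h)+\eta(\bar h)=0$ for each edge $\{h,\bar h\}$, and $\sum_{h\in T_vG}\eta(h)=0$ in $\cM(v)$ for each vertex $v$.
\end{definition}

This group does not change when the model is subdivided. The group $H_1(G,\fA')$ is defined in the same way with constant coefficients.

Fix an identification of the group of roots of unity in $k$ with $\Q/\Z[1/p]$. Let $\theta\colon H\to k^\times$ be a character whose kernel $P$ is a $p$-group. Its \emph{monodromy} is the generator $\eta$ of $H/P$ with $\theta(\eta)=1/|H|$. This is a bijection between faithful characters and generators of $H/P$, and it respects inverses.

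\begin{lemma}\label{lem:balance}
Let a finite group $D$ act on a smooth projective connected $k$-curve $Y$, with kernel a $p$-group. Let $\eta_y$ be the monodromy of the character $\theta_y$ of $D_y$ on the cotangent line at $y$. Then $\sum_{y\in Y(k)/D}\eta_y=0$ in $D^{\ab}\otimes\Z[1/p]$.
\end{lemma}

\begin{proof}
Let $\psi\colon D\to k^\times$ be a character. By the normal basis theorem there is an $f\in k(Y)^\times$ on which $D$ acts by $\psi$. Then $\psi|_{D_y}=\theta_y^{\ord_yf}$, so $\psi(\eta_y)=\ord_y(f)/|D_y|$. The sum of these numbers over the orbits is $\deg(\operatorname{div}f)/|D|=0$.
\end{proof}

\begin{proposition}\label{prop:nec}
A realizable cover satisfies conditions (i) and (ii) of Theorem~\ref{thmA}. In any realization, the kernel $J$ of the action of $\fG_{v'}$ on the residue curve $Y_{v'}$ is a $p$-group, and $\fG_{v'}/J$ acts freely outside the points given by the half-edges.
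\end{proposition}

\begin{proof}
Choose a model in which every edge is an annulus and every leg is a punctured disc. Let $t$ be a coordinate along a half-edge $h'$, with $|t|\to1$ at its root. The reduction of the dominant coefficient of $\sigma(t)/t$ is a character $\theta$ of $\fG_{h'}$. An element $\sigma\in\ker\theta$ of order $n$ prime to $p$ fixes the coordinate $n^{-1}\sum_i\sigma^i(t)$, so it is trivial. Hence $\ker\theta$ is a $p$-group, which proves (i). The same argument, applied to an annulus in any branch at $v'$, shows that $J$ is a $p$-group.

Let $\eta(h')$ be the monodromy of $\theta$. Reversing an edge inverts $\theta$, so the two halves of an edge have opposite monodromies.

Suppose that $\sigma\in\fG_{v'}$ fixes a point of $Y_{v'}$ that corresponds to a residue disc with coordinate $s$. The function $\sigma(s)-s$ has no zeros, while its reduction vanishes at the origin. By Weierstrass preparation the reduction is zero, so $\sigma\in J$. Thus only the half-edges contribute to the sum in Lemma~\ref{lem:balance}, and (ii) follows.
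\end{proof}

\subsection{Curves with prescribed local actions}
We now prove a converse of Lemma~\ref{lem:balance}, using three classical results.
\begin{itemize}
\item (Katz--Gabber \cite[Theorem 1.4.1]{Katz}.) Every local action of $H$ occurs at a fixed point of a connected $H$-cover of $\PP^1_k$ that has at most one other branch point, at which it is tame.
\item (Grothendieck \cite[XIII, 2.12]{SGA1}.) A group of order prime to $p$ is the group of a connected cover of a given genus $g$ curve over $k$, with monodromy classes $[x_1],\dots,[x_n]$ at given points and no other branching, if and only if it has generators $a_i,b_i,x_j$ with $x_j\in[x_j]$ and $\prod_{i=1}^g[a_i,b_i]\prod_jx_j=1$.
\item (The focal subgroup theorem \cite[Theorem 7.3.4]{Gor}.) If $S$ is a Sylow subgroup of $D$, then $S\cap[D,D]$ is generated by the elements $y^{-1}y'$, where $y,y'\in S$ are conjugate in $D$.
\end{itemize}

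\begin{proposition}\label{prop:vertex}
Let $\rho_1,\dots,\rho_n$ be local actions of subgroups $H_1,\dots,H_n$ of a finite group $D$, whose monodromies sum to zero in $D^{\ab}\otimes\Z[1/p]$. Let $g\geq3|D|\log_2|D|$ be an integer. Then there is a smooth projective connected $k$-curve $Y$ with a faithful $D$-action such that:
\begin{enumerate}
\item $Y/D$ has genus $g$;
\item there are points $y_1,\dots,y_n$ in distinct orbits with stabilizers $H_i$ and local actions $\rho_i$;
\item the action is free outside these orbits.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $D=1$ is clear. We first construct such a curve over $K$. Let $\Lambda$ be the set of primes $\ell\neq p$ dividing $|D|$, and write $x_{(\ell)}$ for the $\ell$-part of an element $x$. Take the trivial $D$-cover of $\PP^1_k$ together with the following covers of $\PP^1_k$, each induced up to $D$.
\begin{enumerate}[(a)]
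\item For each $i$, a Katz--Gabber cover for $\rho_i$. By Lemma~\ref{lem:balance}, its second monodromy is $x_i^{-1}$, where $x_i\in H_i$ has order prime to $p$ and lifts the monodromy of $\rho_i$. By hypothesis $x_1\cdots x_n\in[D,D]$.
\item For each conjugacy class $[x]$ that contains $m\geq1$ of the $x_i$, a cyclic cover with monodromy $x$ at $m$ points and with monodromy $(x^m)_{(\ell)}^{-1}$ at one further point for each $\ell\in\Lambda$.
\item For each $\ell\in\Lambda$, a cover whose group lies in a Sylow $\ell$-subgroup $S$, obtained as follows. Conjugate each element $(x^m)_{(\ell)}$ from (b) into $S$. The product of these conjugates lies in $S\cap[D,D]$, so its inverse is a product of at most $|S|$ elements $y^{-1}y'$ as in the focal subgroup theorem. Take a cover whose monodromies are these conjugates and the elements $y^{-1}$ and $y'$.
\end{enumerate}
Apart from the $n$ orbits carrying the $\rho_i$, the distinguished orbits are tame and come in pairs with inverse monodromy classes. For each pair, choose two points with inverse monodromies and join them, and all their translates, by edges. Put legs at the remaining $n$ orbits. We obtain a harmonic $D$-cover whose target has first Betti number at most $|\Lambda||D|+|D|$.

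We add further edges between free orbits. First we connect the target without creating cycles. Then we connect the source. This takes at most $\log_2|D|$ orbits of edges, since each can be chosen to enlarge the stabilizer of a connected component. The Betti number is now at most $3|D|\log_2|D|$, and we add edges until it equals $g$. Proposition~\ref{prop:glue}, with annuli as tubes, gives the required curve over $K$.

Spread out this curve over a finitely generated $k$-subalgebra of $K$, together with its action, its marked points, and local coordinates at them modulo $t^N$. The fiber at a general $k$-point has all the required properties, except that its local actions are only known to agree with the $\rho_i$ modulo $t^N$.

For large $N$ this suffices. Let $\rho'\equiv\rho \bmod t^N$. The norms $x=\prod_\sigma\rho(\sigma)t$ and $x'=\prod_\sigma\rho'(\sigma)t$ agree to high order, and $dx/dt\neq0$. By Hensel's lemma, an automorphism close to the identity takes $x'$ to $x$. After conjugating by it, both actions have image $\operatorname{Aut}(k[[t]]/k[[x]])$. They agree to high order, so they are equal.
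\end{proof}

\section{Tubes with wild stabilizers}\label{sec:wild}

In this section $p>0$, and we prove the following result.

\begin{theorem}\label{thm:tube}
Let $H=P\rtimes C$, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. Let $\theta$ be a faithful character of $C$. There are $H$-tubes of every length whose ends have types with characters $\theta^{-1}$ and $\theta$.
\end{theorem}

The tube is built one central extension at a time. At each stage we take two copies of the previous tube and twist the new layer by a very large function, which grows toward the middle. We then join the copies along a curve of large genus. The function must have nowhere vanishing differential, since otherwise the skeleton would acquire extra branches. The point of the induction is to keep such a function available for the next stage.

\subsection{Functions and torsors on tubes}
Let $r=|C|$, and fix a power $q_0>1$ of $p$ with $r\mid q_0-1$. We work over a subfield $F=k((\pi^{1/n}))$ of $K$, which we enlarge without comment. A substitution $\pi\mapsto\pi^\gamma$ with $\gamma>0$ rescales all lengths, and it preserves the types of ends.

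A function $f$ \emph{has character} $\psi$ if $\sigma^*f=\psi(\sigma)f$ for all $\sigma\in C$. The projector onto such functions commutes with $\Phi(f)=f^{q_0}$. We consider $C$-tubes $B$ that are defined over $F$, as are their ends, and whose coordinates at the left and right ends have characters $\theta^{-1}$ and $\theta$. Let $R(B)$ be the ring of bounded analytic functions on $B$.

The germs of bounded functions at an end form the bounded Robba ring $\cE$. It is a henselian discretely valued field for the Gauss norm $|\cdot|$, with residue field $k((t))$; see \cite[Section 15.1]{Ked}, where the proof does not depend on the characteristic. We regard $k((t))$ as a subfield of $\cE$. For $f\in\cE^\times$, choose a power $\lambda$ of $\pi$ with $|\lambda|=|f|$, and let $\ord f$ be the order of the reduction of $f/\lambda$. An element of norm $1$ and order $1$ is again a coordinate at the end.

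\begin{definition}
An element $f\in\cE^\times$ is \emph{tame} if $p\nmid\ord f$. For a power $q$ of $q_0$, it has \emph{level} $q$ if $f=b^q+f_1$ with $b\in\cE$ and $f_1$ tame.
\end{definition}

By Hensel's lemma, a tame element of order $M$ equals $\lambda\tau^M$ for a coordinate $\tau$. If the element has a character, so does $\tau$. If $f=b^q+f_1$ has character $\psi$, we may assume that $b$ and $f_1$ have character $\psi$. Indeed, $df_1=df$, so the leading monomial of $f_1$ survives the projection.

Let $N$ be a finite-dimensional nilpotent associative $\F_{q_0}$-algebra on which $C$ acts, and let $U=1+N$ be the associated unipotent algebraic group. If $N\neq0$, its last nonzero power contains an element $\nu\neq0$ on which $C$ acts by a character. Then $\nu N=N\nu=0$, so $1+\mathbb G_a\nu$ is central in $U$, with quotient $1+N/\F_{q_0}\nu$. This allows induction on $\dim N$.

All maps to $U$ below are $C$-equivariant. An element $A\in U(R(B))$ defines the \'etale $U(\F_{q_0})$-torsor
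\[
B_A=\big\{(x,Z)\in B\times U : \Phi(Z)=Z\cdot A(x)\big\},
\]
on which $U(\F_{q_0})\rtimes C$ acts freely. We call $A$ and $g^{-1}A\,\Phi(g)$ \emph{equivalent}; they define isomorphic torsors. An element of $U(\cE)$ is \emph{integral} if its coordinates have norm at most $1$. By Hensel's lemma, an integral element is equivalent to its reduction in $U(k((t)))\subset U(\cE)$.

\begin{lemma}\label{lem:cousin}
Let $\Omega\subset B$ be a closed annulus around a subinterval of the skeleton. Let $B^-$ and $B^+$ be the parts of $B$ to its left and right, both including $\Omega$. The following statements hold, also equivariantly.
\begin{enumerate}
\item Every $f\in\cO(\Omega)$ equals $f^--f^+$, with $f^\pm$ bounded on $B^\pm$ by a fixed multiple of $\|f\|$.
\item Every $g\in U(\cO(\Omega))$ equals $g^-(g^+)^{-1}$, with $g^\pm$ bounded on $B^\pm$.
\item If $\|f-1\|<1$ on $\Omega$, then $f^{p^n}=f^-/f^+$ for large $n$, with $f^\pm$ and their inverses bounded on $B^\pm$.
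\item If some $u\in R(B)^\times$ has non-constant absolute value, then $R(B)$ is dense in the field $\cE$ of either end.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoining the circles $|t|=1$ to both ends gives a connected compact curve with boundary, which is affinoid by \cite{FM}. The same holds for $B^\pm$. So (1) follows from Tate's acyclicity theorem and the open mapping theorem. Averaging over $C$ gives the equivariant version. Induction on $\dim N$ gives (2). For (3), note that $\|f^{p^n}-1\|\to0$. Once this norm is small, applying (1) and dividing by $(1+f^-)/(1+f^+)$ makes the error quadratically smaller, and the iteration converges.

For (4), note that $\log|u|$ is linear on the skeleton. After inverting and scaling $u$, we have $|u|=1$ at the given end, say the left one, and $|u|>1$ on $B$. Given $b\in\cE$, choose $\Omega$ so close to this end that $b$ converges on $B^-$. Write $u^{-n}b=f_n^--f_n^+$ with $f_n^\pm\to0$. The functions $b-u^nf_n^-$ and $-u^nf_n^+$ glue to an element of $R(B)$, whose distance from $b$ in $\cE$ is $|f_n^-|$.
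\end{proof}

The next lemma prevents extra branches from appearing.

\begin{lemma}\label{lem:disc}
Let $h$ be a bounded function on the open unit disc over $K$, with coordinate $s$. Suppose that $|dh/ds|$ is constant and equal to $L>\max(1,\|h\|^{1/p})$. Then the cover $y^{q_0}-y=h$ is an open disc.
\end{lemma}

\begin{proof}
Write $h=\sum h_js^j$. Then $|h_1|=L$, and $|h_j|\leq L$ for $p\nmid j$. Restrict to a closed disc of radius $\varepsilon$ with $L^{-1}<\varepsilon<1$. The subcovers of degree $p$ are $y^p-y=\zeta h$ with $\zeta\in\F_{q_0}^\times$.

Without changing such a subcover, we may discard the constant term and the terms of norm less than $1$, and repeatedly replace $\beta s^{pj}$ by $\beta^{1/p}s^j$. The coefficients that are moved end up with absolute value less than $L$. So $\zeta h$ becomes a polynomial whose linear term dominates, and which maps our disc isomorphically onto a disc of radius $L\varepsilon>1$. Each subcover of degree $p$ is therefore a closed disc.

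It follows that the full cover of the closed disc is connected. Its first \'etale cohomology with coefficients in $\F_\ell$, for $\ell\neq p$, is the sum of its invariants under subgroups of index $p$, so it vanishes. A smooth connected affinoid curve is the complement of $m\geq1$ open discs in a projective curve of some genus $g$, and this cohomology has dimension $2g+m-1$. Hence the cover is a closed disc. Now let $\varepsilon\to1$.
\end{proof}

For a differential form $\omega$ on a tube and a point $x$ of the skeleton, let $\|\omega\|_x$ be the K\"ahler norm. It equals the supremum of $|\omega/ds|$ on any residue disc at $x$ with unit coordinate $s$, and on an annulus it equals $|\omega/(dt/t)|$. Its logarithm is continuous and piecewise linear in $x$.

\subsection{The inductive construction}

\begin{proposition}\label{prop:ind}
For every $N$ as above and every power $q$ of $q_0$, there are a $C$-tube $B$ over some $F$, an element $A\in U(R(B))$, and functions $u,a\in R(B)$ with the following properties.
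\begin{enumerate}[(W1)]
\item $B_A$ is a $(U(\F_{q_0})\rtimes C)$-tube, whose skeleton is the preimage of the skeleton of $B$.
\item At each end, $A$ is equivalent to an integral element of $U(\cE)$.
\item $u$ is a unit of character $\theta^d$, where $d$ is the slope of $\log|u|$ and is a power of $p$.
\item $a$ has a character, $da$ has no zeros, and $a$ has level $q$ at both ends.
\end{enumerate}
\end{proposition}

\begin{proof}
For $N=0$, take the annulus $|\pi|<|t|<1$ and $u=a=t$.

Otherwise choose $\nu$ as above, with character $\psi$. Put $N_0=N/\F_{q_0}\nu$, $U_0=1+N_0$, and $Q=qq_0$. We lift elements of $U_0$ to $U$ by means of a fixed $C$-stable complement to $\F_{q_0}\nu$. Let $(B_0,A_0,u,a)$ be a solution for $N_0$ and $Q$, and let $S=(B_0)_{A_0}$ be its $U_0(\F_{q_0})$-torsor.

\smallskip\noindent\emph{Step 1: the left half.}
By Lemma~\ref{lem:cousin}(4), we may replace $A_0$ by an equivalent element that is integral at the left end. By subtracting a $Q$-th power from $a$, we may likewise assume that $a$ is tame at the left end. Scale so that $|a|=|u|=1$ there. Let $n$ be a large integer such that
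\[
z=u^{Qn}a
\]
has character $\psi$; this is a congruence condition on $n$ modulo $r$. Put $A_L=A_0(1+z\nu)$, which is integral at the left end. The torsor of $A_L$ is the cover of $S$ given by
\[
y^{q_0}-y=z+c,
\]
where $c$ is the $\nu$-component of the product of the lifts of $Z$ and $A_0$. The function $c$ is bounded and independent of $n$, and $|c|\leq1$ at the left end.

Parametrize the skeleton of $S$ by the distance $x$ from its left end. There $S$ defines an unramified extension of $\cE$, and the reduction of $a$ is not a $p$-th power in the residue field of this extension. Hence $\|da\|_x\to1$ as $x\to0$. The logarithms of $|a|$, $\|da\|$, and $|c|$ (if $c\neq0$) are piecewise linear with finitely many pieces. So there is a $\kappa>0$, independent of $n$, such that
\[
\log|c|\leq\kappa x,\qquad \log|a|\leq\kappa x,\qquad \log\|da\|_x\geq-\kappa x .
\]
Write $\log|u^{Qn}|=Tx$ and take $n$ so large that $T>3\kappa$. The form $dz=u^{Qn}da$ has no zeros on $S$. On a residue disc at $x$ we therefore have
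\[
\log|dz/ds|\geq(T-\kappa)x>\kappa x\geq\log|dc/ds|,\qquad
\tfrac1p\log\|z+c\|\leq\tfrac1p(T+\kappa)x<(T-\kappa)x .
\]
By Lemma~\ref{lem:disc}, the preimage of each residue disc of $S$ is a single disc. Its boundary point is fixed by the deck group. By continuity, every point of the skeleton of $S$ has exactly one preimage.

\smallskip\noindent\emph{Step 2: a normal form at the right end of the left half.}
Lifting the equivalence in (W2), we see that at this end $A_0$ is equivalent in $U(\cE)$ to $A_1(1+e\nu)$. Here $A_1$ is integral, $e$ has character $\psi$, and both are independent of $n$. Write $a=b_0^Q+a_1$ with $a_1$ tame. Then
\[
z=b^Q+z_1,\qquad b=u^nb_0,\qquad z_1=u^{Qn}a_1 .
\]
The element $z_1$ is tame of order $M=\ord a_1+Qdn$. Let $\lambda$ be the power of $\pi$ with $|\lambda|=|z_1|$. As $n$ grows, $|\lambda|\to\infty$, while $|b|^Q/|\lambda|$ stays constant. Since $Q=qq_0$, we have $|b+e|^q<|\lambda|$ for large $n$. Hence there is a coordinate $\tau$ with
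\[
\lambda\tau^M=z_1+(b+e)^q .
\]
It satisfies
\begin{equation}\label{eq:normal}
z+e-\lambda\tau^M=(b^Q-b^q)+(e-e^q),\qquad z-\lambda\tau^M=(b^{q_0}-b-e)^q .
\end{equation}
The first expression is the image under $\Phi-1$ of a function of character $\psi$. Let $\alpha(\tau)\in U(k((\tau)))$ be the reduction of $A_1$. We conclude that at this end
\begin{equation}\label{eq:end}
A_L\ \text{is equivalent to}\ \alpha(\tau)(1+\lambda\tau^M\nu),\qquad\text{and}\qquad z\equiv\lambda\tau^M \bmod \cE^q .
\end{equation}
Note that $\theta^M=\psi$.

\smallskip\noindent\emph{Step 3: the right half.}
Take a second copy of $B_0$, and repeat Steps 1 and 2 with left and right exchanged and with $u^{-1}$ in place of $u$. We obtain $z'$ and $A_R$, and at the left end of this copy a normal form with data $\tau',\alpha',\lambda',M'$. The integer $M'$ ranges over all large terms of an arithmetic progression with difference $Qd$, a power of $p$. We can therefore choose it so that
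\[
r(Q-1)\mid M+M' .
\]
Then $z'$ has character $\theta^{-M'}=\psi$, as required in Step 1. After rescaling this copy by a rational factor, we may assume that $\lambda'=\lambda$.

\smallskip\noindent\emph{Step 4: the middle curve.}
We need positive integers $i,j$, divisible by $r$, and an integer $m$, all three prime to $p$, such that
\[
M=mQ+(Q-1)i,\qquad M'=-mQ+(Q-1)j .
\]
Choose $0<i\leq rQ$ with $r\mid i$ and $i\equiv-M \bmod Q$. This determines $m$. If $p\mid m$, replace $i$ by $i+rQ$. Then $j=(M+M')/(Q-1)-i$ is divisible by $r$. It is positive because $M+M'$ is large, and it is prime to $p$ because $M'$ is.

Let $Y$ be the smooth projective $k$-curve
\[
v^Q-v=w^{-i}+w^j ,
\]
on which $C$ acts by fixing $v$ and giving $w$ the character $\theta$. It has one point over each of $w=0$ and $w=\infty$, and we call these points $0$ and $\infty$. On their complement $Y^\circ$, the group $C$ acts freely. The function $f=w^m$ has character $\psi$, and $df$ has no zeros on $Y^\circ$.

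At the point $0$, put $w_1=w(1+w^{i+j})^{-1/i}$, so that $w_1^{-i}=v^Q-v$. For a suitable uniformizer $s$ with $v=s^{-i}$ we get
\[
w_1=s^Q\big(1-s^{i(Q-1)}\big)^{-1/i}=s^Q+i^{-1}s^{Q+i(Q-1)}+\cdots .
\]
Since $f$ is a Laurent series in $w_1$ of order $m$, it is the sum of a $Q$-th power and a series of order $M$. After changing the uniformizer we have $f=b_1^Q+s^M$, where $s$ has character $\theta$. In the same way, $f=(b_1')^Q+(s')^{M'}$ at $\infty$.

Next, there is an $A_2\in U(k[Y^\circ])$ whose expansions at $0$ and $\infty$ are equivalent to $\alpha(s)$ and $\alpha'(s')$. By induction on $\dim N$ and averaging over $C$, this reduces to the surjectivity of $\Phi-1$ on
\[
\big(k((s))\oplus k((s'))\big)\big/k[Y^\circ].
\]
This group is an extension of $H^1(Y,\cO_Y)$ by a quotient of $k[[s]]\oplus k[[s']]$. The map $\Phi-1$ is surjective on both, because $k$ is algebraically closed and $H^1(Y,\cO_Y)$ is finite-dimensional.

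Put $A_Y=A_2(1+\lambda f\nu)$. At $0$, apply the computation \eqref{eq:normal} to $\lambda f$, with $b=\lambda^{1/Q}b_1$, $z_1=\lambda s^M$, and $e=0$. We get a coordinate $\tau$ with reduction $s$ in which \eqref{eq:end} holds for $A_Y$ and $\lambda f$. Similarly, at $\infty$ we get the normal form of Step 3.

\smallskip\noindent\emph{Step 5: gluing.}
Remove from $(Y\otimes F)^{\mathrm{an}}$ closed discs around $0$ and $\infty$ of radius close to $1$. Glue the two halves to the remaining annuli by identifying the coordinates $\tau$, and likewise the coordinates $\tau'$. This gives a $C$-tube $B$. By \eqref{eq:end}, the elements $A_L$, $A_Y$, and $A_R$ are equivalent on the overlaps. Lemma~\ref{lem:cousin}(2), applied at each overlap, gives an $A\in U(R(B))$ that is equivalent to each of them on its piece. Property (W2) holds by Step 1.

Step 1 also gives (W1) over the two halves. By continuity, the Gauss point of $Y$ has a single preimage. Over a residue disc at a point of $Y^\circ$, the $U_0(\F_{q_0})$-torsor splits, since it comes from an \'etale cover of $Y^\circ$. On each sheet the remaining equation is $y^{q_0}-y=\lambda f+c$ with $\|c\|\leq1<|\lambda|$, and Lemma~\ref{lem:disc} applies. Near the ends of $B$ the torsor is an annulus, by (W2). This proves (W1).

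For (W3), take the units $u$, $w$, and $u$ on the three pieces. Their slopes are powers of $p$, so suitable $p$-power powers of them have equal slopes and characters. After scaling the outer two by constants, their ratios differ from $1$ by less than $1$ on thin overlaps. Lemma~\ref{lem:cousin}(3) produces the required unit.

Finally, by \eqref{eq:end} the functions $z$, $\lambda f$, and $z'$ differ on the overlaps by $q$-th powers of functions of character $\psi$. By Lemma~\ref{lem:cousin}(1), they glue after we subtract $q$-th powers of bounded functions of character $\psi$. This does not change their differentials, which have no zeros. Since $z$ is tame at the left end of $B$ and $z'$ is tame at the right end, the glued function satisfies (W4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
Let $N$ be the augmentation ideal of $\F_{q_0}[P]$. It is nilpotent, and $H\subseteq U(\F_{q_0})\rtimes C$. So the curve $B_A$ of Proposition~\ref{prop:ind} is an $H$-tube.

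By (W2), near each end $B_A$ is the base change of a torsor over $k((t))$. This torsor is connected by (W1), so the end has the type of a local action. The degree of $B_A\to B$ is a power of $q_0$, hence congruent to $1$ modulo $r$. Therefore the characters of the two ends are $\theta^{-1}$ and $\theta$, as for $B$. A substitution $\pi\mapsto\pi^\gamma$ with $\gamma\in\R_{>0}$ gives any desired length.
\end{proof}

\section{Realizability of harmonic Galois covers}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Necessity is Proposition~\ref{prop:nec}. Conversely, assume (i) and (ii), and fix a model. By (i), the stabilizer of a half-edge $h'$ over $h$ has the form $P\rtimes C$, and $\cM(h)=C$. Let $\theta_{h'}$ be its character with monodromy $\eta(h)$. The two halves of an edge receive inverse characters.

For one edge in each orbit, choose a tube of the correct length whose ends have these characters. Use an annulus if $P=1$, and Theorem~\ref{thm:tube} otherwise. For one leg in each orbit, choose a local action with the correct character, for instance the type of an end of such a tube. Extend these choices by $\fG$.

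Every half-edge now carries a local action. At a vertex $v'$, the monodromies of representatives of the $\fG_{v'}$-orbits in $T_{v'}G'$ sum to zero in $\cM(v)$. Proposition~\ref{prop:vertex} provides a curve $Y_{v'}$ with these local actions, and Proposition~\ref{prop:glue} gives the realization.
\end{proof}

\begin{corollary}
A harmonic cover of metric graphs with abelian group $\fA$ is realizable over $k$ if and only if there is an $\eta\in H_1(G,\fA')$ such that $\eta(h)$ generates $D(h)\cap\fA'$ for every half-edge $h$. Every harmonic cover of metric graphs whose group is a $p$-group, abelian or not, is realizable over $k$.
\end{corollary}

\begin{proof}
In the first case $\cM(x)=D(x)\cap\fA'$, and (i) follows from (ii). In the second case $\cM=0$.
\end{proof}

\begin{example}
By \cite[Corollary 4.5]{LUZ}, a realizable abelian cover of order prime to $p$ of a graph without legs is undilated along every bridge. Neither hypothesis on the group can be dropped. Let $\Ga$ be a segment. The cover with group $\Z/p\Z$ acting trivially is realizable over $k$. The $S_3$-cover with vertex stabilizers $S_3$ and edge stabilizer $\Z/3\Z$ is realizable in every characteristic, since $\Z/3\Z$ maps to zero in $S_3^{\ab}$.
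\end{example}

\section{Unramified covers of tropical curves}\label{sec:unram}

We now prescribe the genera. The tubes of Section~\ref{sec:wild} do not give unramified covers, and the next result shows that no other wild construction does.

\begin{proposition}\label{prop:rigid}
In any realization of an unramified harmonic $\fG$-cover of a hyperbolic tropical curve, the stabilizers of the edges and legs have order prime to $p$, and each $\fG_{v'}$ acts faithfully on $Y_{v'}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:nec} we may assume that $p>0$. Let $\delta\leq1$ be the different function of $X'\to X'/\fG$. We use the following facts from \cite{CTT}.
\begin{itemize}
\item The function $\log\delta$ is continuous and piecewise linear on $\Ga'$. It vanishes at $v'$ if the extension of completed residue fields is unramified.
\item If $t$ and $x$ are coordinates on an annulus and on its image, then $\delta=|dx/dt|\,|t|/|x|$ along the skeleton.
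\item The sum of the outgoing slopes of $\log\delta$ along $\Ga'$ at $v'$ is $\chi(v')-|\fG_{v'}|\chi(v)$. This is the local Riemann--Hurwitz formula \cite[Theorem 4.5.4]{CTT}, in which the branches outside a skeleton contribute zero by \cite[Section 6]{CTT}.
\end{itemize}

Consider a half-edge at $v'$ with coordinate $t$, where $|t|\to1$ at $v'$. Let $H$ be its stabilizer and $P$ the Sylow $p$-subgroup of $H$. Along the half-edge we have
\begin{equation}\label{eq:diff}
\delta=\prod_{\sigma\in P\setminus\{1\}}|\sigma(t)/t-1| .
\end{equation}
Indeed, write $\prod_{\sigma\in H}(T-\sigma(t))=\sum c_iT^i$ and take $x=c_0$. For $0<i<|H|$ we have $|c_it^i|\leq|x|$. This inequality is strict outside a discrete set of radii, because $\log|c_i|$ has integral slopes in $\log|x|$. Differentiating $\sum c_it^i=0$ then gives $|dx/dt|=\prod_{\sigma\neq1}|t-\sigma(t)|$. The elements outside $P$ satisfy $|\sigma(t)/t-1|=1$, and \eqref{eq:diff} follows by continuity.

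Since the action is free, $\sigma(t)/t-1$ has no zeros for $\sigma\in P\setminus\{1\}$. So it has a dominant monomial $\beta_\sigma t^{b_\sigma}$, of absolute value less than $1$. In particular, $\log\delta$ is linear along each edge and leg. Its outgoing slopes along the legs are non-positive, as $\delta\leq1$. The cover is unramified, so the slopes at every vertex sum to zero. Summing over the vertices shows that all slopes along legs vanish. By the maximum principle and $\fG$-invariance, $\delta$ is constant on $\Ga'$. Hence on every half-edge
\begin{equation}\label{eq:sum}
\sum_{\sigma\in P\setminus\{1\}}b_\sigma=0 .
\end{equation}

We next adapt the classical congruence between ramification breaks \cite[IV, \S2]{Serre}. Suppose that $P\neq1$, and let $\gamma\neq1$ be central in $P$. At each radius, the operator $\sigma-1$ has norm at most $|\beta_\sigma t^{b_\sigma}|$, and it sends $t^n$ to $n\beta_\sigma t^{n+b_\sigma}$ up to terms of norm less than $|\beta_\sigma t^{n+b_\sigma}|$. Therefore
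\[
0=(\sigma-1)(\gamma-1)t-(\gamma-1)(\sigma-1)t=(b_\gamma-b_\sigma)\beta_\sigma\beta_\gamma t^{1+b_\sigma+b_\gamma}+\cdots,
\]
where the omitted terms have norm less than $|\beta_\sigma\beta_\gamma t^{1+b_\sigma+b_\gamma}|$. It follows that $b_\sigma\equiv b_\gamma \bmod p$. By \eqref{eq:sum}, all the $b_\sigma$ are divisible by $p$.

If some $\sigma\in P$ acted on $Y_{v'}$ with order $p$, then $b_\sigma$ would be the ramification break of a $\Z/p\Z$-extension of local fields with residue field $k$. Such a break is prime to $p$. So $P$ equals the kernel $J$ of the action of $\fG_{v'}$ on $Y_{v'}$.

Thus $\fG_{v'}/J$ acts tamely on $Y_{v'}$, and freely outside the half-edges by Proposition~\ref{prop:nec}. The quotient is purely inseparable over the residue curve of $v$, so it has genus $g(v)$. The Riemann--Hurwitz formula gives $\chi(v')=|\fG_{v'}/J|\,\chi(v)$. As the cover is unramified, $J=1$ whenever $\chi(v)\neq0$.

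Such a vertex exists by hyperbolicity, and $\delta=1$ above it. Hence $\delta=1$ on all of $\Ga'$. By \eqref{eq:diff}, $P=1$ on every half-edge, and therefore $J=1$ at every vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that the cover is realizable. By Propositions~\ref{prop:nec} and~\ref{prop:rigid}, each $Y_{v'}\to Y_v$ is a tame Galois cover with group $D(v)$, branched only at the half-edges. Its monodromies generate the groups $D(h)$ and form a class $\eta\in H_1(G,\fA')$. By Grothendieck's theorem, $D(v)\cap\fA'$ is generated by the $\eta(h)$ and $2g(v)$ further elements. The factor $D(v)\cap\fA_p$ is the group of an \'etale cover of the complete curve $Y_v$. The $p$-rank of $Y_v$ is at most $g(v)$, so this factor is generated by $g(v)$ elements. These generators define $\xi(v)$.

Conversely, let $(\eta,\xi)$ be given. Choose a curve $Y_v$ of genus $g(v)$ with $\val(v)$ marked points. If $p>0$, choose it to be ordinary, which is possible in every genus \cite{FvdG}. It has a connected $(D(v)\cap\fA')$-cover with monodromies $\eta(h)$, by Grothendieck's theorem. It also has a connected \'etale $(D(v)\cap\fA_p)$-cover, since the abelianized pro-$p$ fundamental group of an ordinary curve is $\Z_p^{g(v)}$. Their fiber product is a connected $D(v)$-cover $Y_{v'}$. Its genus is $g(v')$, because the tropical cover is unramified. Now apply Proposition~\ref{prop:glue} with annuli as tubes.
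\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Necessity follows from Propositions~\ref{prop:nec} and~\ref{prop:rigid}. For sufficiency, repeat the proof of Theorem~\ref{thmA}. All tubes are now annuli, and Proposition~\ref{prop:vertex} allows us to choose $Y_{v'}/\fG_{v'}$ of genus $g(v)$. The Riemann--Hurwitz formula then shows that $Y_{v'}$ has genus $g(v')$.
\end{proof}

\begin{example}
Let $p>0$, and consider an unramified $\Z/p\Z$-cover of a hyperbolic tropical curve. Over a residue field of any other characteristic, its realizability is a nowhere-zero flow problem \cite[Section 5]{LUZ}. Over $k$, it is realizable if and only if no edge or leg is dilated. Indeed, in that case a dilated vertex satisfies $g(v')=1+p(g(v)-1)$, so $g(v)\geq1$ and a generator $\xi(v)$ exists. On the other hand, an unramified $(\Z/p\Z)^2$-cover with a fully dilated vertex of genus one is never realizable over $k$.
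\end{example}

\end{document}
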